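\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tp}{{\mathsf T}}
\newcommand{\snr}{\mathsf{SNR}}
\newcommand{\inr}{\mathsf{INR}}
\DeclareMathOperator{\diag}{diag}

\title{Two-way Interference Channels in a Shared Band:\\
Capacity and Net Gain under Reciprocity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study two full-duplex pairs that exchange messages in one band, so that each of the four nodes hears the other three. The channel is Gaussian and reciprocal, each node has $M$ antennas, and all nodes may interact. Under weak interference we determine the tradeoff between the rates of the two pairs, for arbitrary channel matrices, to within a gap that depends only on $M$. The sum capacity is $2\{C_A+C_B-\log\det(I+GG^\dagger)\}$ up to such a gap, where $C_A$ and $C_B$ are the interference-free rates and $G$ is the matrix that couples the pairs. For single antennas and a rank-one coupling with entries of comparable size, we obtain the whole four-rate capacity region to within a constant gap, at every interference strength. It is the perfect-feedback region in both directions at once. Interaction therefore gives an unbounded net gain on a channel whose forward and backward directions are identical. The gain is created by the two links that the usual model of the two-way interference channel omits.
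\end{abstract}

\section{Introduction}

In a two-way network every receiver can also transmit, so feedback is always available. It is not free, because it competes with the receiver's own traffic. Whether the trade is worthwhile is a basic question in the subject begun by Shannon~\cite{shannon}. On a single Gaussian link it is not~\cite{han}. On two interfering links there is more hope, since perfect feedback can raise the capacity of the interference channel (IC) by an unbounded amount~\cite{suhtse}.

Suh, Wang and Tse~\cite{swt} posed this question for a two-way IC made of a forward IC and a separate backward IC. They showed, in the linear deterministic model~\cite{adt}, that a net gain is possible. Suh, Cho and Tse~\cite{sct} then found the forward--backward rate tradeoff of the symmetric deterministic model. For some parameters both directions reach their perfect-feedback capacities together.

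These gains need the two directions to differ, typically with weak interference in one and strong interference in the other. When the two directions are equal, \cite[Theorem~1]{sct} shows that interaction does not increase the sum capacity at all. This is discouraging for full-duplex radios that use a single band, where reciprocity makes the two directions equal.

However, a shared band changes the channel in a second way. The two forward transmitters now hear each other, and so do the two backward transmitters. We call these the \emph{side links}. They are absent from~\cite{swt,sct,cd1,cd2}. To a non-interactive code they are only additional interference.

We analyze the Gaussian channel with all links present and find that side links can increase capacity. With side links, the two nodes of a pair can receive nearly the same interference. By reciprocity, they can then also cancel each other at the other pair. We give a scheme that combines the two facts, so that a pair learns its interference without disturbing its neighbor. We also give a converse showing that, under weak interference, no scheme does better. The resulting cost of interference is the MIMO capacity of the coupling between the pairs. With single antennas, a non-interactive code pays a \emph{permanent} formed from the cross gains, whereas an interactive code pays a \emph{determinant}.

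{\bf Related Work:}
Cheng and Devroye~\cite{cd1,cd2} studied the Gaussian two-way IC without side links and identified regimes in which interaction is useless up to a constant gap. Full-duplex networks with all links present were studied at the level of degrees of freedom in~\cite{cj,gkv}. Constant-gap results for one-way traffic with a single side link appear in~\cite{pv}. We know of no earlier constant-gap result with four messages and all links present.

Several of our ingredients are borrowed. Resending interference to a node that already knows it is from~\cite{suhtse,swt}. Combining this with neutralization~\cite{mohajer} and with decoding backward in time is from~\cite{sct}. Paying for rounding errors through their entropy follows~\cite{adt,anand}. Our bound~(\ref{eq:ob2}) is the perfect-feedback bound of~\cite{suhtse}, adapted as in~\cite{cd2}. Our bound~(\ref{eq:ob3}) uses a genie of the type in~\cite{etw} and plays the role of the new bound in~\cite{sct}. What is new is the use of reciprocity in the scheme, the determinant in the converse, and the capacity theorems that follow.

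\section{Model}

Nodes $1,2$ form pair $A$ and nodes $3,4$ form pair $B$. We write $i'$ for the partner of node $i$. Node $i$ sends a message $W_i$ of rate $R_i$ to node $i'$. The four messages are independent and uniform. At time $t$, node $i$ transmits $X_i(t)\in\mathbb{C}^M$ and receives
\[
Y_i(t)=\sum_{j\neq i}H_{ij}X_j(t)+Z_i(t).
\]
The noises are independent $\mathcal{CN}(0,I)$ vectors, and self-interference has been removed. The matrices are fixed, known to all nodes, and \emph{reciprocal}: $H_{ji}=H_{ij}^\tp$. The input $X_i(t)$ is a function of $(W_i,Y_i^{t-1})$ and satisfies $\frac1N\sum_{t=1}^N\E\|X_i(t)\|^2\le1$, where $N$ is the code length. Node $i$ decodes $W_{i'}$ from $(W_i,Y_i^N)$, and rates are achievable if the average error probability can be made to vanish. A code is \emph{non-interactive} if $X_i(t)$ depends on $W_i$ alone. Setting $H_{13}=H_{24}=0$ removes the side links. Logarithms are to base $2$.

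A subscript $A$ or $B$ on a signal or message stacks the two nodes of that pair. The \emph{coupling matrix} is
\[
G=\begin{bmatrix}H_{31}&H_{32}\\ H_{41}&H_{42}\end{bmatrix}
=\begin{bmatrix}G_3\\G_4\end{bmatrix}
=\begin{bmatrix}G_1^\tp&G_2^\tp\end{bmatrix}.
\]
Thus $G_i$ is the $M\times 2M$ matrix from the other pair into node $i$. The interference plus noise at the two pairs is
\[
S_A=G^\tp X_B+Z_A,\qquad S_B=GX_A+Z_B,
\]
and $Y_i=H_{ii'}X_{i'}+S_i$.

Let $\Phi(F)=\log\det(I+FF^\dagger)$, which is unchanged when $F$ is transposed. Put $\Sigma_i=I+G_iG_i^\dagger$. For $i$ and $j$ in different pairs, define
\[
r=\Phi(G),\qquad r_i=\Phi(G_i),\qquad r_{ij}=\Phi(H_{ij}),\qquad
J_i=\Phi\big(\,[\,H_{ii'}\ \ G_i\,]\,\big).
\]
Note that $r_{ij}\le r_i\le r$. For pair $A$, define
\[
C_A=\log|\det H_{21}|^2,\qquad
\hat H_A=\Sigma_2^{-1/2}H_{21}(\Sigma_1^\tp)^{-1/2},\qquad
D_A=\Phi(\hat H_A)+r_1+r_2 .
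\]
Define $C_B,\hat H_B,D_B$ in the same way, with nodes $3,4$ in place of $1,2$.

We say that the direct links are \emph{dominant} if $H_{ii'}H_{ii'}^\dagger\succeq\Sigma_i$ for every $i$. We say that interference is \emph{weak} if all singular values of $\hat H_A$ and $\hat H_B$ are at least $1$. Weak interference implies dominance, because $\Sigma_i^\tp\succeq I$. For $M=1$, the weak condition for pair $A$ is
\[
|H_{21}|^2\ge(1+|H_{13}|^2+|H_{14}|^2)(1+|H_{23}|^2+|H_{24}|^2).
\]
Up to a constant factor, this is the condition of~\cite{tin} under which treating interference as noise is approximately optimal without interaction.

Finally, a set $\mathcal P$ is \emph{within $g$ bits} of capacity if $g=g_1+g_2$ for some $g_1,g_2$ with the following properties. Subtracting $g_1$ from each coordinate of a point of $\mathcal P$, and replacing negative coordinates by zero, gives an achievable point. Subtracting $g_2$ from each coordinate of an achievable point gives a point of $\mathcal P$. We allow points of $\mathcal P$ to have negative coordinates.

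\section{Main Results}

\begin{theorem}[Achievability]\label{thm:ach}
Let $g_0=M(16+\log M)$. On every reciprocal channel, the rates
\[
R_1=R_2=(C_A-g_0)^+,\qquad R_3=R_4=(C_B-r-g_0)^+
\]
are achievable. The same holds with the pairs exchanged.
\end{theorem}
\begin{IEEEproof}
See Section~\ref{sec:ach}.
\end{IEEEproof}

\begin{theorem}[Outer Bound]\label{thm:ob}
On every reciprocal channel, achievable rates satisfy the following for all $i$ and $j$ in different pairs:
\begin{align}
R_{i'}&\le J_i+2M,\label{eq:ob1}\\
R_i+R_{j'}&\le J_i+J_j-r_{ij}+2M,\label{eq:ob2}\\
R_1+R_2+R_3+R_4&\le 2(D_A+D_B-r)+16M.\label{eq:ob3}
\end{align}
\end{theorem}
\begin{IEEEproof}
See Section~\ref{sec:ob}.
\end{IEEEproof}

Write $R_A=(R_1+R_2)/2$ and $R_B=(R_3+R_4)/2$.

\begin{theorem}[Capacity]\label{thm:cap}
Suppose that interference is weak, or that the direct links are dominant and $G$ has rank one. Then the set
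\[
\mathcal P=\{(R_A,R_B):\ R_A\le C_A,\ \ R_B\le C_B,\ \ R_A+R_B\le C_A+C_B-\log\det(I+GG^\dagger)\}
\]
is within $M(21+\log M)$ bits of the achievable pairs $(R_A,R_B)$. More generally, if the direct links are dominant, then $\mathcal P$ is within $M(20+\log M)+\gamma/2$ bits, where
\[
\gamma=\min\Big\{D_A+D_B-C_A-C_B,\ \ r-\max_{i,j}r_{ij}\Big\}.
\]
\end{theorem}
\begin{IEEEproof}
Every point of $\mathcal P$ lies coordinatewise below a point of the segment from $(C_A,C_B-r)$ to $(C_A-r,C_B)$. So Theorem~\ref{thm:ach} and time sharing give $g_1=g_0$.

Dominance gives $J_i\le C_A+M$ for $i\in A$ and $J_j\le C_B+M$ for $j\in B$. Then (\ref{eq:ob1}) gives $R_A\le C_A+3M$ and $R_B\le C_B+3M$. Adding (\ref{eq:ob2}) for $(i,j)$ and for $(j,i)$ gives $R_A+R_B\le C_A+C_B-r_{ij}+4M$. Together with (\ref{eq:ob3}), this yields
\[
R_A+R_B\le C_A+C_B-r+\gamma+8M .
\]
Since $\gamma\ge0$, we may take $g_2=4M+\gamma/2$.

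It remains to check that $\gamma\le2M$ in the two special cases. Under weak interference,
\[
\Phi(\hat H_A)\le\log|\det\hat H_A|^2+M=C_A-r_1-r_2+M .
\]
Hence $D_A\le C_A+M$, and likewise $D_B\le C_B+M$. If $G$ has rank one, then $r=\log(1+\|G\|_F^2)$, and one of its four blocks holds at least a quarter of $\|G\|_F^2$. Hence $r\le\max r_{ij}+2$.
\end{IEEEproof}

For single antennas we can drop dominance and treat the four rates separately. Put
\[
m=\min_{i,j}r_{ij},\quad \Delta=r-m,\quad
a=\max\{\log(1+|H_{21}|^2),m\},\quad b=\max\{\log(1+|H_{43}|^2),m\}.
\]

\begin{theorem}[Four-Rate Capacity Region]\label{thm:four}
For $M=1$ and arbitrary reciprocal gains, the set
\[
\mathcal Q=\{R_1,R_2\le a,\ \ R_3,R_4\le b,\ \ R_i+R_j\le a+b-m\ \text{ for } i\in A,\ j\in B\}
\]
is within $23+3\Delta$ bits of the capacity region. If $G$ has rank one and its entries have equal magnitudes, then $\Delta\le2$ and the gap is at most $29$ bits.
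\end{theorem}
\begin{IEEEproof}
See Section~\ref{sec:four}.
\end{IEEEproof}

The constraints that $\mathcal Q$ places on $(R_1,R_3)$ are those of the one-way IC with perfect feedback, in its deterministic form~\cite{suhtse}. The same is true of $(R_2,R_4)$.

{\bf Net Interaction Gain:}
Let $M=1$ and consider a non-interactive code. If nodes $2$ and $4$ are given $(W_2,W_4)$, what remains is a one-way IC. The bound of~\cite[Theorem~1]{etw} then reads
\begin{equation}\label{eq:etw}
R_1+R_3\le\log\Big(1+|H_{23}|^2+\frac{|H_{21}|^2}{1+|H_{41}|^2}\Big)
+\log\Big(1+|H_{41}|^2+\frac{|H_{43}|^2}{1+|H_{23}|^2}\Big).
\end{equation}
Under weak interference the right side is at most $C_A+C_B-r_{14}-r_{23}+2$. The same bound holds for $R_2+R_4$, and we may also exchange nodes $3$ and $4$. So the non-interactive sum capacity is at most $2(C_A+C_B-p)+4$, where
\[
p=\max\{r_{14}+r_{23},\ r_{13}+r_{24}\}.
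\]
By Theorem~\ref{thm:ach}, the net gain from interaction is at least $2(p-r)-68$ bits. Here $2^p$ is within a factor of two of the permanent of the $2\times2$ matrix with entries $1+|H_{ij}|^2$. In contrast, $2^r=1+\|G\|_F^2+|\det G|^2$.

For example, let both direct gains be $\sqrt{\snr}$ and all four cross gains be $\sqrt{\inr}$, with $\inr=\snr^\alpha$. Consider the largest common rate of the four messages, divided by $\log\snr$, as $\snr\to\infty$.
\begin{itemize}
\item With interaction, Theorem~\ref{thm:four} shows that it equals $\max\{1-\frac\alpha2,\frac\alpha2\}$. This is the perfect-feedback value~\cite{suhtse}.
\item Without interaction, (\ref{eq:etw}) and the single-link bound limit it to $\min\{1,\max(\alpha,1-\alpha)\}$.
\item With interaction but without the side links, (\ref{eq:ob3}) limits it to $\max(\alpha,1-\alpha)$.
\end{itemize}
At $\alpha=\frac12$, the first value is $\frac34$ and the other two are at most $\frac12$. As $\alpha$ grows, the ratio of the first value to the second is unbounded.

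\section{Proof of Achievability}\label{sec:ach}

\subsection{A Deterministic Example}

The idea is easiest to see in the deterministic model~\cite{adt}, with two levels on each direct link and one level on each of the four cross links. Node $i$ sends a top bit $u_i$ and a bottom bit $v_i$. Nodes $3$ and $4$ receive $(u_4,\,v_4\oplus s)$ and $(u_3,\,v_3\oplus s)$, where $s=u_1\oplus u_2$. The bottom levels of pair $A$ are corrupted in the same way by $u_3\oplus u_4$.

Pair $A$ sends fresh bits on both levels. Pair $B$ sends fresh bits on the bottom level only, and on the top level it sends
\[
u_3(t+1)=v_4(t)\oplus s(t),\qquad u_4(t+1)=v_4(t).
\]
That is, node $3$ repeats what it heard and node $4$ repeats what it said. Node $3$ now receives $v_4(t)$ cleanly. Node $4$ learns $s(t)$ and removes it from $v_3(t)\oplus s(t)$. At pair $A$ the two repetitions add up to $s(t)$, which both nodes of $A$ already know. The rates are $(2,2,1,1)$, for a total of $6$. Without the side links the total is $4$, even with interaction~\cite{sct}.

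In the Gaussian channel the two nodes see correlated rather than equal interference. We must find the part that they share, and repeat it without amplifying noise.

\subsection{Canonical Coordinates}

We use the canonical correlations~\cite{hotelling} of the interference at nodes $3$ and $4$. Take a singular value decomposition
\[
\Sigma_3^{-1/2}G_3G_4^\dagger\Sigma_4^{-1/2}=O_3\diag(\rho_1,\dots,\rho_M)\,O_4^\dagger ,
\]
and put $L_i=O_i^\dagger\Sigma_i^{-1/2}$ and $L=\diag(L_3,L_4)$. Then
\[
\Gamma:=L(I+GG^\dagger)L^\dagger=\begin{bmatrix}I&\diag(\rho)\\ \diag(\rho)&I\end{bmatrix}.
\]
Since $\Gamma\succ0$, we have $0\le\rho_l<1$. Taking determinants gives
\begin{equation}\label{eq:det}
|\det L_i|^2=2^{-r_i},\qquad \prod_l(1-\rho_l^2)=2^{r-r_3-r_4}.
\end{equation}
Let $q_l=\lfloor(1-\rho_l)^{-1/2}\rfloor\ge1$ and $Q=\diag(q_1,\dots,q_M)$. Then
\begin{equation}\label{eq:q}
1-\rho_l\le q_l^{-2},\qquad \prod_l q_l^2\ \ge\ \prod_l\frac{1}{4(1-\rho_l^2)}=2^{r_3+r_4-r-2M}.
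\end{equation}

Write $\|x\|_\Gamma^2=x^\dagger\Gamma x$. For $u\in\mathbb C^M$,
\begin{equation}\label{eq:norm}
\|(u,0)\|_\Gamma=\|(0,u)\|_\Gamma=\|u\|,\qquad
\|(u,-u)\|_\Gamma^2\le\sum_l 2|u_l|^2/q_l^2 .
\end{equation}
The matrix $\Gamma$ is real, so it equals its complex conjugate. Therefore
\begin{equation}\label{eq:recip}
\|L^\tp x\|^2+\|G^\tp L^\tp x\|^2=\|x\|_\Gamma^2 .
\end{equation}

\begin{remark}[The Role of Reciprocity]
By its definition, $\Gamma$ describes the interference that pair $B$ \emph{receives}. By (\ref{eq:recip}), it also measures the power that pair $B$ spends and the interference that it \emph{causes}. When $\rho_l$ is close to $1$, the two nodes share about $\log q_l^2$ bits of interference in coordinate $l$. They can also send opposite signals of amplitude about $q_l$ in that coordinate without being noticed by pair $A$. So they have just enough room to repeat what they share. $\Box$
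\end{remark}

\subsection{Encoding}

We describe an inner scheme of $T$ slots. Its inputs $\nu_i(t)\in\mathbb C^M$ are independent, with all real and imaginary parts i.i.d.\ uniform on $[-\frac12,\frac12)$. Thus $h(\nu_i(t))=0$ and $\|\nu_i(t)\|^2\le M/2$.

Let $\lfloor\cdot\rceil$ round real and imaginary parts to the nearest integer. Let $[\cdot]_q$ reduce both parts of coordinate $l$ modulo $q_l$ into $(-q_l/2,q_l/2]$. With $\eta^2=1/(3M)$, the nodes transmit
\begin{gather*}
X_1=\eta\nu_1,\qquad X_2=\eta\nu_2,\qquad X_3=\eta L_3^\tp x_3,\qquad X_4=\eta L_4^\tp x_4,\\
\text{where}\quad x_3=\nu_3+c_3,\qquad x_4=\nu_4-c_4 .
\end{gather*}
Here $c_3(1)=c_4(1)=0$, and
\[
c_3(t+1)=\big[\lfloor QL_3Y_3(t)\rceil\big]_q,\qquad
c_4(t+1)=\big[\lfloor QL_3H_{34}X_4(t)\rceil\big]_q .
\]
Node $3$ repeats some digits of what it heard. Node $4$ repeats the same digits of what node $3$ would have heard without interference or noise. Rounding $x_i$ recovers $c_i$, and hence $\nu_i$.

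By (\ref{eq:norm}), any reduced vector $c$ satisfies $\|(c,-c)\|_\Gamma^2\le M$. Since $L$ is block diagonal, (\ref{eq:recip}) gives $\|L_i^\tp c\|\le\sqrt M$ and $\|L_i^\tp\nu_i\|\le\sqrt{M/2}$. Hence
\[
\|X_i(t)\|\le\eta\sqrt M\,(1+1/\sqrt2)<1\qquad (i=3,4),
\]
and the same final bound is clear for $i=1,2$. The power constraint therefore holds for all values of the inputs.

Running the inner scheme afresh in successive blocks creates a memoryless channel with inputs $\nu_i^T$. Let each node use an independent random codebook on this channel. It decodes its partner's codeword using its own as side information, and treats the other pair as noise. By the standard random coding argument, the four rates
\begin{equation}\label{eq:rate}
\frac1T I(\nu_i^T;Y_{i'}^T\,|\,\nu_{i'}^T)=-\frac1T h(\nu_i^T\,|\,Y_{i'}^T,\nu_{i'}^T)
\end{equation}
are simultaneously achievable. We will bound them from below and let $T\to\infty$.

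\subsection{Two Claims}

Put $V_i=L_iS_i$ for $i=3,4$. Since $L_3Y_3=L_3H_{34}X_4+V_3$, we have
\begin{equation}\label{eq:key}
c_3(t+1)-c_4(t+1)=Q\{V_3(t)+k(t)\}+\delta(t).
\end{equation}
Here $\delta(t)$ is the difference of the two rounding errors, so its real and imaginary parts lie in $[-1,1]$. The \emph{carry} $k(t)$ is a vector of Gaussian integers that accounts for the two reductions.

\begin{claim}\label{cl:moments}
For every $t$ and $l$,
\[
\E|(V_3-V_4)_l|^2\le 2/q_l^2,\qquad \E|(L_3Z_3)_l|^2\le2/q_l^2,\qquad H(k(t))\le M\log(6\pi e).
\]
\end{claim}
\begin{IEEEproof}
Since $\E[X_AX_A^\dagger]\preceq I$, the second-moment matrix of $(V_3,V_4)$ is at most $\Gamma$. Let $u$ be the $l$th unit vector. The first bound is then (\ref{eq:norm}). For the second, $LL^\dagger\preceq\Gamma$ gives
\[
\|L_3^\dagger u\|^2\le\|L^\dagger(u,-u)\|^2\le\|(u,-u)\|_\Gamma^2\le 2/q_l^2 .
\]

For the third, the real and imaginary parts of $(c_3-c_4)_l$ have magnitude at most $q_l-1$. So (\ref{eq:key}) gives $|k_l|\le\sqrt2+|(V_3)_l|$. Since $\E|(V_3)_l|^2\le1$, we get $\E|k_l|^2\le(1+\sqrt2)^2$. Adding to $k_l$ an independent variable, uniform on the unit square, produces a variable with differential entropy $H(k_l)$. Its second moment is at most $(1+\sqrt2)^2+\frac16<6$. Hence $H(k_l)\le\log(6\pi e)$.
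\end{IEEEproof}

\begin{claim}\label{cl:dec}
Suppose that $Y=F\xi+\varphi(\Theta,k)+\omega$. Here $F$ is a fixed invertible $M\times M$ matrix, $\Theta$ is arbitrary side information, $k$ is discrete, and $\varphi$ is a fixed function. Then
\[
h(\xi\,|\,Y,\Theta)\le H(k)+\sum_l\log\big(\pi e\,\E|\omega_l|^2\big)-\log|\det F|^2 .
\]
No independence assumption is needed.
\end{claim}
\begin{IEEEproof}
Conditioning on $k$ lowers the entropy by at most $H(k)$. Given $(Y,\Theta,k)$, the vector $\xi$ is a translate of $-F^{-1}\omega$. Now drop the conditioning and apply the Gaussian maximum-entropy bound.
\end{IEEEproof}

\subsection{Decoding at Pair $A$}

If $H_{21}$ is singular there is nothing to prove, so assume that it is invertible. Write
\[
(x_3,x_4)=(\nu_3,0)+(0,\nu_4)+(c_4,-c_4)+(c_3-c_4,0).
\]
Substituting (\ref{eq:key}) and $V_3=L_3G_3X_A+L_3Z_3$, we find that the interference at pair $A$ is
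\begin{equation}\label{eq:leak}
G^\tp X_B(t+1)=\eta\,G_3^\tp L_3^\tp Q\,\{L_3G_3X_A(t)+k(t)\}+\zeta(t+1).
\end{equation}
The remainder is
\[
\zeta(t+1)=\eta\,G^\tp L^\tp\big\{(\nu_3,0)+(0,\nu_4)+(c_4,-c_4)+(QL_3Z_3(t),0)+(\delta(t),0)\big\},
\]
with $\nu_3,\nu_4,c_4$ taken at time $t+1$.

By (\ref{eq:norm}) and Claim~\ref{cl:moments}, the five vectors in braces have root-mean-square $\Gamma$-norms at most $\sqrt{M/2}$, $\sqrt{M/2}$, $\sqrt M$, $\sqrt{2M}$ and $\sqrt{2M}$. So (\ref{eq:recip}) gives
\begin{equation}\label{eq:zeta}
\E\|\zeta(t+1)\|^2\le(1+3\sqrt2)^2/3<10 .
\end{equation}
In the first slot the interference consists only of the $\nu_3$ and $\nu_4$ terms, and the same bound holds.

Thus the interference is a known function of pair $A$'s previous inputs and the carry, plus a term at the noise level. Apply Claim~\ref{cl:dec} at node $2$ with
\[
\xi=\nu_1(t),\quad F=\eta H_{21},\quad \Theta=X_A(t-1),\quad k=k(t-1),\quad \omega=\zeta_2(t)+Z_2(t).
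\]
Here $\E\|\omega\|^2\le10+M\le11M$. By the chain rule and the concavity of the logarithm,
\[
h(\nu_1^T|Y_2^T,\nu_2^T)\le\sum_t h\big(\nu_1(t)\,|\,Y_2(t),X_A(t-1)\big)
\le T\{M\log(198\pi^2e^2M)-C_A\}.
\]
Since $\log(198\pi^2e^2)<16$, the rate (\ref{eq:rate}) for $i=1$ is at least $C_A-g_0$. The case $i=2$ is identical.

\subsection{Decoding at Pair $B$}

Again we may assume that $H_{43}$ is invertible. Pair $B$ works backward in time. Node $4$ observes
\[
L_4Y_4(t)=\eta L_4H_{43}L_3^\tp\,x_3(t)+V_4(t).
\]
For $t<T$, equation (\ref{eq:key}) gives
\[
V_4(t)=Q^{-1}\{c_3(t+1)-c_4(t+1)\}-k(t)+\omega(t),\qquad
\omega=V_4-V_3-Q^{-1}\delta .
\]
By Claim~\ref{cl:moments}, $\E|\omega_l|^2\le8/q_l^2$. Moreover, $c_3(t+1)$ is a function of $x_3(t+1)$, and $c_4(t+1)$ is a function of $\nu_4^T$. Claim~\ref{cl:dec} therefore yields
\begin{align*}
-h\big(x_3(t)\,|\,Y_4(t),x_3(t+1),\nu_4^T\big)
&\ge\log|\det(\eta L_4H_{43}L_3^\tp)|^2+\sum_l\log q_l^2-M\log(48\pi^2e^2)\\
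&\overset{(a)}{\ge} C_B-r-M\log(576\pi^2e^2M)\\
&\ge C_B-r-g_0 ,
\end{align*}
where $(a)$ uses (\ref{eq:det}) and (\ref{eq:q}).

The vector $x_3^T$ consists of an integer part $c_3^T$ and a fractional part $\nu_3^T$. Its conditional differential entropy is that of $\nu_3^T$ plus a nonnegative discrete entropy. Using the chain rule in reverse time order,
\begin{align*}
h(\nu_3^T|Y_4^T,\nu_4^T)&\le h(x_3^T|Y_4^T,\nu_4^T)\\
&\le h(x_3(T))+\sum_{t<T}h\big(x_3(t)\,|\,Y_4(t),x_3(t+1),\nu_4^T\big).
\end{align*}
The first term is at most $\sum_l\log q_l^2$, the log-volume of the range of $x_3(T)$. This does not depend on $T$. So $R_3$ can approach $C_B-r-g_0$.

Node $3$ observes $L_3Y_3(t)=\eta L_3H_{34}L_4^\tp x_4(t)+V_3(t)$. It knows $c_3(t+1)$ from $Y_3(t)$, and $c_4(t+1)$ is a function of $x_4(t+1)$. The same argument applies with $\omega=-Q^{-1}\delta$ and gives the same bound for $R_4$. This proves Theorem~\ref{thm:ach}.

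\section{Proof of Outer Bound}\label{sec:ob}

We write $\langle\cdot\rangle$ for the average over $t=1,\dots,N$, and $\epsilon_N$ for Fano terms that vanish as $N\to\infty$. The power constraint gives $\langle\E X_iX_i^\dagger\rangle\preceq I$. It also bounds the corresponding matrices of $X_A$ and $X_B$ by $2I$. We use the maximum-entropy bound $\langle h(\xi)\rangle\le\log\det(\pi e\langle\E\xi\xi^\dagger\rangle)$ together with the following fact.

\begin{claim}\label{cl:est}
Suppose that $\langle\E XX^\dagger\rangle\preceq\kappa I$ with $\kappa\ge1$, and that $Z(t)\sim\mathcal{CN}(0,I)$ is independent of $X(t)$. Then some linear estimate of $X(t)$ from $FX(t)+Z(t)$ has an error $\xi(t)$ with
\[
\langle\E\xi\xi^\dagger\rangle\preceq\kappa(I+F^\dagger F)^{-1}.
\]
\end{claim}
\begin{IEEEproof}
Multiply the observation by $(I+F^\dagger F)^{-1}F^\dagger$. The error is $(I+F^\dagger F)^{-1}(X-F^\dagger Z)$. The average second moment of $X-F^\dagger Z$ is at most $\kappa(I+F^\dagger F)$.
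\end{IEEEproof}

\subsection{Proof of (\ref{eq:ob1}) and (\ref{eq:ob2})}

By the Cauchy--Schwarz inequality, $\langle\E Y_4Y_4^\dagger\rangle\preceq I+3\sum_jH_{4j}H_{4j}^\dagger$. Hence
\begin{equation}\label{eq:hY}
h(Y_4^N)\le N(M\log\pi e+J_4+2M).
\end{equation}
Fano's inequality gives
\[
N(R_3-\epsilon_N)\le I(W_3;Y_4^N|W_4)\le h(Y_4^N)-NM\log\pi e .
\]
By symmetry, this proves (\ref{eq:ob1}).

For (\ref{eq:ob2}) it suffices to take $i=1$ and $j=4$. With $W'=(W_2,W_3,W_4)$,
\begin{align*}
N(R_1+R_3-\epsilon_N)
&\le I(W_3;Y_4^N|W_2,W_4)+I(W_1;Y_2^N,Y_3^N,Y_4^N|W')\\
&\overset{(a)}{\le} h(Y_4^N)+h(Y_2^N,Y_3^N|Y_4^N,W')-3NM\log\pi e\\
&\overset{(b)}{\le} h(Y_4^N)+\sum_t h\big(Y_2(t),Y_3(t)\,|\,Y_4(t),X_2(t),X_3(t),X_4(t)\big)-3NM\log\pi e .
\end{align*}
In $(a)$ the two terms $h(Y_4^N|W')$ cancel, and the entropy of the outputs given all messages is at least that of the noises. Step $(b)$ holds because $W'$ and the past outputs of nodes $2,3,4$ determine their current inputs.

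The conditioning in the sum reveals $H_{41}X_1+Z_4$. By Claim~\ref{cl:est}, the sum is at most $N$ times
\[
2M\log\pi e+\log\det\Big(I+\sum_{j\ne1}H_{j1}^\dagger H_{j1}\Big)-r_{14}.
\]
By reciprocity the middle term equals $J_1$. Combining this with (\ref{eq:hY}) proves (\ref{eq:ob2}).

\subsection{Proof of (\ref{eq:ob3})}

The next claim charges pair $A$ for the entropy of the interference it receives, and credits it with the entropy of the interference it causes.

\begin{claim}\label{cl:pair}
\[
N(R_1+R_2-\epsilon_N)\le h(S_B^N|W_B)-h(S_A^N|W_A)+N(2D_A-r+8M).
\]
\end{claim}

The same inequality holds with the pairs exchanged, since $\Phi(G^\tp)=r$. When we add the two, the entropies cancel and (\ref{eq:ob3}) follows.

\begin{IEEEproof}
For $i=1,2$, define the genie signal $U_i(t)=G_i^\tp X_i(t)+\tilde Z_i(t)$. The $\tilde Z_i(t)$ are i.i.d.\ $\mathcal{CN}(0,I)$ and independent of the messages and channel noises. Write $U=(U_1,U_2)$ and $\tilde Z=(\tilde Z_1,\tilde Z_2)$. We give $U$ to both decoders of pair $A$. By Fano's inequality,
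\begin{align}
N(R_1+R_2-\epsilon_N)\le{}&h(Y_2^N,U^N|W_2)+h(Y_1^N,U^N|W_1)\nonumber\\
&-h(Y_2^N,U^N|W_A)-h(Y_1^N,U^N|W_A).\label{eq:fano}
\end{align}

\emph{The positive terms.}
The pair $(W_2,Y_2^{t-1})$ determines $X_2(t)$. So given $(W_2,Y_2^{t-1},U^{t-1})$, the entropy of $U_2(t)$ is $h(\tilde Z_2(t))$. Expanding each slot in the order $U_2,U_1,Y_2$ and dropping conditioning, we get
\[
h(Y_2^N,U^N|W_2)\le\sum_t\big\{h(\tilde Z_2(t))+h(U_1(t)|U^{t-1},U_2(t))+h(Y_2(t)|U_1(t))\big\}.
\]
Similarly,
\[
h(Y_1^N,U^N|W_1)\le\sum_t\big\{h(\tilde Z_1(t))+h(U_2(t)|U^{t-1})+h(Y_1(t)|U_2(t))\big\}.
\]
The sum of the two right sides is $h(\tilde Z^N)+h(U^N)+\Lambda$, where
\[
\Lambda=\sum_t\{h(Y_2(t)|U_1(t))+h(Y_1(t)|U_2(t))\}.
\]

\emph{The negative terms.}
We have
\begin{align*}
h(Y_2^N,U^N|W_A)+h(Y_1^N,U^N|W_A)
&\overset{(a)}{\ge}h(U^N|W_A)+h(Y_A^N,U^N|W_A)\\
&\overset{(b)}{=}h(U^N|W_A)+h(S_A^N|W_A)+h(\tilde Z^N).
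\end{align*}
Step $(a)$ is submodularity. For $(b)$, note that $(W_A,Y_A^{t-1})$ determines $X_A(t)$. Given $W_A$, the vector $(Y_A(t),U(t))$ is thus $(S_A(t),\tilde Z(t))$ shifted by a function of the past. Such a causal shift preserves entropy, and $\tilde Z^N$ is independent of $(W_A,S_A^N)$.

Substituting both estimates in (\ref{eq:fano}) gives
\begin{equation}\label{eq:mid}
N(R_1+R_2-\epsilon_N)\le I(W_A;U^N)+\Lambda-h(S_A^N|W_A).
\end{equation}

\emph{The genie term.}
Since $W_A$ and $W_B$ are independent,
\begin{align}
I(W_A;U^N)&\le I(W_A;U^N,S_B^N|W_B)\nonumber\\
&\le h(S_B^N|W_B)+\sum_t h(U(t)|S_B(t))-h(\tilde Z^N)-2NM\log\pi e .\label{eq:genie}
\end{align}
The last step bounds $h(U^N,S_B^N|W_A,W_B)$ from below by the entropy of $(\tilde Z^N,Z_B^N)$.

Let $F=\diag(G_1^\tp,G_2^\tp)$, so that $U=FX_A+\tilde Z$. Since $G=[\,G_1^\tp\ \,G_2^\tp\,]$, we have $G^\dagger G\preceq2F^\dagger F$. Estimate $X_A$ from $S_B$ using Claim~\ref{cl:est} with $\kappa=2$. This gives
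\begin{align}
\big\langle h(U|S_B)-h(\tilde Z)\big\rangle
&\le\log\det\big(I+2F(I+G^\dagger G)^{-1}F^\dagger\big)\nonumber\\
&=\log\det(I+G^\dagger G+2F^\dagger F)-r\nonumber\\
&\le\log\det(I+4F^\dagger F)-r\nonumber\\
&\le 4M+r_1+r_2-r.\label{eq:US}
\end{align}
This is the step that produces the determinant of the whole coupling matrix.

\emph{The term $\Lambda$.}
We have $I+(G_1^\tp)^\dagger G_1^\tp=\Sigma_1^\tp$. By Claim~\ref{cl:est}, $U_1$ gives an estimate of $X_1$ whose error $\xi$ has average second moment at most $(\Sigma_1^\tp)^{-1}$. Removing this estimate from $Y_2$ leaves $H_{21}\xi+G_2X_B+Z_2$. Its average second moment is at most
\[
I+2H_{21}(\Sigma_1^\tp)^{-1}H_{21}^\dagger+4G_2G_2^\dagger
\ \preceq\ 4\,\Sigma_2^{1/2}(I+\hat H_A\hat H_A^\dagger)\Sigma_2^{1/2}.
\]
So $\langle h(Y_2|U_1)\rangle\le M\log\pi e+2M+r_2+\Phi(\hat H_A)$. In the opposite direction, reciprocity replaces $\hat H_A$ by its transpose. Therefore
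\begin{equation}\label{eq:lam}
\Lambda\le N\{2M\log\pi e+4M+r_1+r_2+2\Phi(\hat H_A)\}.
\end{equation}
Inserting (\ref{eq:genie}), (\ref{eq:US}) and (\ref{eq:lam}) into (\ref{eq:mid}) proves the claim.
\end{IEEEproof}

\section{Four Rates at Every Interference Strength}\label{sec:four}

We now prove Theorem~\ref{thm:four}, so $M=1$. The encoders of Section~\ref{sec:ach} are unchanged. The new point is that when the cross links are strong, the echo in (\ref{eq:leak}) is a better path for pair $A$ than its direct link.

{\bf Outer bound:}
For $i\in A$,
\[
J_i=\log(|H_{21}|^2+2^{r_i})\le\log(2^a+2^{m+\Delta})\le a+\Delta+1 .
\]
Likewise $J_j\le b+\Delta+1$ for $j\in B$. By (\ref{eq:ob1}) and (\ref{eq:ob2}), subtracting $\Delta+3$ from each coordinate of an achievable point gives a point of $\mathcal Q$.

{\bf Achievability:}
Consider a point of $\mathcal Q$. Replacing both rates of each pair by their maximum keeps it in $\mathcal Q$. So it lies below a point of the segment from $(a,a,b-m,b-m)$ to $(a-m,a-m,b,b)$. By symmetry and time sharing, it suffices to reach the first endpoint to within $20+2\Delta$ bits. Any coordinate that is at most $1$ needs no argument.

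If $b-m>1$, then $b=\log(1+|H_{43}|^2)\le C_B+1$. Section~\ref{sec:ach} then gives pair $B$ the rate $C_B-r-16\ge b-m-\Delta-17$. In the same way, if $a=\log(1+|H_{21}|^2)>1$, pair $A$ obtains $a-17$.

The remaining case is $a=m>1$. By (\ref{eq:leak}),
\[
Y_2(t+1)=\beta\,\nu_1(t)+\varphi\big(\nu_1(t+1),\nu_2(t),k(t)\big)+\zeta_2(t+1)+Z_2(t+1),
\]
where $\varphi$ is a fixed linear function and $\beta=\eta^2q_1L_3^2H_{23}H_{31}$. Every cross gain satisfies $|H_{ij}|^2\ge2^m-1\ge2^{m-1}$. We also have $r_3\le r$ and $r_4\ge m$. With (\ref{eq:det}) and (\ref{eq:q}), this gives
\[
|\beta|^2\ge\frac19\cdot\frac{2^{r_3+r_4-r}}4\cdot2^{-2r_3}\cdot2^{2m-2}
\ge\frac{2^{3m-2r}}{144}=\frac{2^{m-2\Delta}}{144}.
\]

Now let node $2$ decode backward in time. By Claim~\ref{cl:moments}, Claim~\ref{cl:dec} and (\ref{eq:zeta}), for $t<T$,
\[
-h\big(\nu_1(t)\,|\,Y_2(t+1),\nu_1(t+1),\nu_2(t)\big)
\ge\log|\beta|^2-\log(66\pi^2e^2)\ge m-2\Delta-20 .
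\]
The last slot contributes $h(\nu_1(T))=0$. So by (\ref{eq:rate}), $R_1$ can approach $a-2\Delta-20$. Node $1$ is treated in the same way, with $H_{13}H_{32}$ in place of $H_{23}H_{31}$.

The total gap is $(20+2\Delta)+(\Delta+3)=23+3\Delta$. Finally, if $G$ has rank one and all its entries have squared magnitude $\inr$, then
\[
\Delta=\log\frac{1+4\,\inr}{1+\inr}\le2 .
\]
This completes the proof.

\section{Discussion}

\subsection{When Interaction Pays}

Theorem~\ref{thm:cap} measures the value of interaction whether it is large or small. Suppose that $M=1$, that interference is weak, and that all four cross gains have squared magnitude $\inr\ge1$. Let $\theta\in[-\pi,\pi]$ be the phase of $H_{31}H_{42}/(H_{32}H_{41})$. Then
\[
2^r=1+4\,\inr+4\,\inr^2\sin^2(\theta/2).
\]
Treating interference as noise achieves a sum rate of $2(C_A+C_B-2\log\inr)-O(1)$. So the net gain from interaction is
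\[
2\log\min\{\inr,\ \theta^{-2}\}+O(1)\quad\text{bits}.
\]

For a fixed $\theta\neq0$ the gain stays bounded as $\inr$ grows, and the converse shows that no scheme can change this. The gain is large exactly when the coupling is close to rank one. This happens, for instance, when the pairs hear each other through a single scatterer or opening. It also happens over a line of sight when the pairs are far enough apart.

\subsection{What Remains Open}

We have not determined the capacity of every reciprocal channel. When interference is not weak and the coupling is far from rank one, Theorems~\ref{thm:ach} and~\ref{thm:ob} still hold, but they can differ by an unbounded amount. The same is true for some rank-one couplings that have very unequal entries and exceed the direct links. Theorem~\ref{thm:cap} concerns the two pair rates, and we have the four-rate region only in the setting of Theorem~\ref{thm:four}. The additive constants have not been optimized, so the gains proved here are high-SNR statements.

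\section{Conclusion}

For two full-duplex pairs in a shared band, we found the rate tradeoff between the pairs to within a constant gap, for every reciprocal channel in the weak interference regime and any number of antennas. The price of interference is $\log\det(I+GG^\dagger)$ in each direction. For single antennas and a balanced rank-one coupling, we found the four-rate region at all interference strengths, and it matches perfect feedback in both directions. A net gain from interaction therefore does not require different forward and backward channels. With side links present, reciprocity itself can supply it. Natural next steps are full-rank coupling beyond the weak regime, non-reciprocal channels, and more than two pairs.

\end{document}
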